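# A short proof of the Jordan decomposition for the inductive Alperin–McKay condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruhstorfer reduced the inductive Alperin–McKay condition for groups of Lie type in non-defining characteristic to strictly quasi-isolated blocks. We prove this by tensoring projective representations with Deligne–Lusztig bimodules. The proof does not use the theorem of Cabanes and Späth on stabilizers and extensions of characters, and needs no separate argument in type $D_4$. It also removes one hypothesis of the original theorem.

## 1. Introduction

Fix distinct primes $p$ and $\ell$. Blocks are $\ell$-blocks, and algebraic groups are over $\overline{\mathbb F}_p$. Späth [S1] reduced the Alperin–McKay conjecture to showing that the blocks of the universal covering groups of simple groups are *AM-good*. For a block with non-central defect group, this means that it has a strong iAM-bijection (see §2.1).

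Let $\mathbf H$ be connected reductive with Frobenius endomorphism $F$. Each block of $\mathbf H^F$ belongs to the Broué–Michel idempotent $e_s$ of a semisimple $\ell'$-element $s\in\mathbf H^{*F^*}$. The block is *strictly quasi-isolated* if
$$\mathbf C(s):=C^\circ_{\mathbf H^*}(s)\,C_{\mathbf H^*}(s)^{F^*}$$
lies in no proper Levi subgroup of $\mathbf H^*$.

Let $\mathbf G$ be simple and simply connected, with a Frobenius endomorphism $F$ such that $G=\mathbf G^F$ is quasi-simple. Fix one of the following rules for choosing a subgroup $Q(D)$ of a defect group $D$.

* **(a)** $\ell\ge5$, with $\ell\ge7$ if $\mathbf G$ has type $E_8$, and $Q(D)$ is the unique maximal abelian normal subgroup of $D$. It is unique for these primes by [CE, Lemma 4.16].
* **(b)** $\ell$ is arbitrary and $Q(D)=D$.

**Hypothesis H.** Let $\mathbf H$ be simple and simply connected, with Dynkin diagram a subdiagram of that of $\mathbf G$. Let $F'$ be a Frobenius endomorphism with $\mathbf H^{F'}$ quasi-simple. Then every strictly quasi-isolated block of $\mathbf H^{F'}$ with non-central defect group $D$ has an iAM-bijection with respect to the normalizer of $Q(D)$.

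**Theorem.** *Under Hypothesis H, every block of $G$ with non-central defect group $D$ has a strong iAM-bijection with respect to $N_G(Q(D))$. In particular, if $G$ is the universal covering group of $G/Z(G)$, all its blocks are AM-good.*

The proof is unchanged if Suzuki and Ree groups are admitted in both hypothesis and conclusion.

### Previous work

The theorem is due to Ruhstorfer [R2, Theorems C and 3.14]. In case (a) he also assumes $N_L(Q)=N_L(Q_0)$, in the notation of §4 below (his Hypothesis 3.3′). To my knowledge his is the only proof, and the further reductions in [R3] follow its pattern.

Starting from the Bonnafé–Dat–Rouquier equivalence [BR, BDR], that proof uses:

1. the equivariant Morita equivalences of [R1];
2. the property $A(\infty)$, that every irreducible character of $G$ has a diagonal conjugate whose stabilizer factorizes and which extends to its stabilizer under field and graph automorphisms. This is proved type by type in a series of papers ending with [CS2] and [S3];
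3. a criterion of Cabanes and Späth [CS1], which builds projective representations from such characters;
4. separate arguments in type $D_4$.

### What is new

We use none of these four ingredients. We transport the projective representations themselves from the Levi subgroup to $G$. Their factor sets are preserved, so we never need to know whether a character extends. The overgroup acts through $\operatorname{Aut}(G)$, so the centralizer of $G$ acts trivially on the bimodules. This removes the obstacle noted in [R2, Remark 2.5]. We also show that the extra assumption in case (a) is unnecessary.

Several ideas are borrowed, and we prove the forms we need. The use of restriction of scalars and of independence of the parabolic in Lemma 3 comes from [R1], following Digne [Di]. Correcting blocks by a linear character comes from [CS1]. Matching blocks by the Brauer functor, and the outline of §4 in case (b), come from [R2].

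## 2. Character triples

Let $(K,\mathcal O,k)$ be a large enough $\ell$-modular system. We use basic block theory as in [Na]. Subscripts denote stabilizers. We write $\operatorname{Irr}_0(N\mid D)$ for the height zero characters in blocks of $N$ with defect group $D$.

### 2.1 Definitions

Let $N\trianglelefteq A$, let $Q\le N$ be an $\ell$-subgroup, and put $H=N_A(Q)$ and $N'=N_N(Q)$. Let $\theta\in\operatorname{Irr}(N)$ and $\theta'\in\operatorname{Irr}(N')$ satisfy $H_\theta=H_{\theta'}$ and $A_\theta=NH_\theta$.

A *matched pair* consists of projective representations $\mathcal P,\mathcal P'$ associated with $(A_\theta,N,\theta)$ and $(H_\theta,N',\theta')$. They must have the same factor set on $A_\theta/N=H_\theta/N'$ and the same scalars on $C_A(N)$. For $N\le J\le A_\theta$, such a pair gives a bijection
$$\operatorname{Irr}(J\mid\theta)\to\operatorname{Irr}(N_J(Q)\mid\theta'),\qquad \psi=\operatorname{tr}(\mathcal S\otimes\mathcal P)\mapsto\psi'=\operatorname{tr}(\mathcal S\otimes\mathcal P').$$
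Here $\mathcal S$ runs over the irreducible projective representations of $J/N$ with the inverse factor set. Consider the condition
$$(\mathrm B_J)\qquad \operatorname{bl}(\psi')^J=\operatorname{bl}(\psi)\quad\text{for all }\psi\in\operatorname{Irr}(J\mid\theta).$$
Equivalently, the central characters satisfy $\omega_\psi=\omega_{\psi'}\circ\operatorname{br}_Q$ on $Z(kJ)$.

Write $\theta\succeq_A\theta'$ if some matched pair satisfies every $(\mathrm B_J)$. This is the relation $(A_\theta,N,\theta)\ge_b(H_\theta,N',\theta')$ of [S2]. The condition there on centralizers of defect groups is automatic, because $Q\trianglelefteq N'$.

Let $b$ be a block of $N$ with defect group $D$, and let $Q\le D$ be normalized by $N_{A_b}(D)$. Let $b^Q$ be the unique block of $N'$ with defect group $D$ that induces $b$. The Frattini argument gives $A_b=NH_b$ and $H_b=H_{b^Q}$. We write
$$\mathrm{AM}(A,b,Q)$$
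if there is an $H_b$-equivariant bijection $\operatorname{Irr}_0(b)\to\operatorname{Irr}_0(b^Q)$, $\theta\mapsto\theta'$, with $\theta\succeq_A\theta'$ for all $\theta$. This statement depends only on $A_b$. Since $\succeq$ includes equality of stabilizers, it suffices to match the $H_b$-orbits so that matched orbits have representatives related by $\succeq_A$.

For $A=N\rtimes\operatorname{Aut}(N)_{D,b}$ and $N'\ne N$, such a bijection is an *iAM-bijection*. It is *strong* if also $\bar\theta\succeq_{A_\theta/Z}\bar\theta'$ for every $\theta$, where $Z=\ker\theta\cap Z(N)$ and bars denote passage to the quotient by $Z$.

### 2.2 Standard tools

We quote the following from [NS, Lemma 3.8, Proposition 3.9, Corollary 5.14] and [S2, Theorems 2.16, 2.18, 2.21, 4.6].

* **(T1)** The relation $\succeq_A$ is transitive, passes to subgroups of $A$ containing $N$, and depends only on the image of $A$ in $\operatorname{Aut}(N)$. If $\theta_i\succeq_{A_i}\theta_i'$, then $\theta_1\times\theta_2\succeq_{A_1\times A_2}\theta_1'\times\theta_2'$ and $\theta_1^{\times n}\succeq_{A_1\wr S_n}(\theta_1')^{\times n}$.
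* **(T2)** If $\theta\succeq_A\theta'$ and $N\le J\trianglelefteq A_\theta$, then $\psi\mapsto\psi'$ is $H_\theta$-equivariant, $\psi(1)/\theta(1)=\psi'(1)/\theta'(1)$, and $\psi\succeq_{A_\theta}\psi'$.
* **(T3)** (Dade–Glauberman–Nagao correspondence.) Let $N$ and $J=ND$ be normal in $A$, where $D$ is an $\ell$-group with $D\cap N\le Z(J)$. Then $\mathrm{AM}(A,c,D)$ holds for every block $c$ of $J$ with defect group $D$.

**Quotients.** Let $Z\le\ker\theta\cap\ker\theta'$ be normal in $A_\theta$, and suppose $H_\theta/Z$ is the normalizer of $QZ/Z$ in $A_\theta/Z$. Truncation from $J$ to $N_J(Q)$ commutes with $kJ\to k[J/Z]$. Hence $\operatorname{bl}(\psi')^J$ dominates $\operatorname{bl}(\bar\psi')^{J/Z}$. It follows that $\succeq$ is preserved by inflation. Conversely, if $Z\le Z(J)$, a block of $J$ dominates at most one block of $J/Z$, so $(\mathrm B_J)$ implies $(\mathrm B_{J/Z})$.

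**Tensoring.** Let $N\trianglelefteq X=NX'$ and $N'=N\cap X'$. Let $M$ be a module for $N\rtimes X'$, with $x\in X'$ acting as $m\mapsto{}^xm$. It is an $(N,N')$-bimodule via $ml=l\cdot{}^{l^{-1}}m$.

Let $\mathcal P$ be a projective representation on $V$ associated with a triple $(X',N',\theta)$, and suppose $M\otimes_{KN'}V$ is simple. Define
$$(M*\mathcal P)(nx)(m\otimes v)=n\,{}^xm\otimes\mathcal P(x)v\qquad(n\in N,\ x\in X').$$
This is a projective representation of $X$ associated with $M\otimes_{KN'}V$, with the same factor set as $\mathcal P$. If $x$ acts trivially on $M$ and $\mathcal P(x)$ is a scalar, then $(M*\mathcal P)(x)$ is the same scalar. For $N\le J\le X$ and $\mathcal S$ as above,
$$\mathcal S\otimes(M*\mathcal P)\cong(KJ\otimes_{KN}M)\otimes_{K[J\cap X']}(\mathcal S\otimes\mathcal P).\tag{1}$$

We also use Marcus's theorem [Ma, Theorem 3.4], for $\Lambda=K$ or $\mathcal O$. If a $\Lambda[N\rtimes X']$-module $M$ is a Morita bimodule for $X'$-stable blocks $b$ of $N$ and $c$ of $N'$, then $\Lambda X\otimes_{\Lambda N}M$ is a Morita bimodule for $\Lambda Xb$ and $\Lambda X'c$.

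**Clifford induction** (cf. [NS, Theorem 3.14]). Let $J\trianglelefteq A$ and $H=N_A(Q)$. Let $\xi,\xi'$ be irreducible characters of normal subgroups of $A,H$ respectively, both subgroups lying in $J$. Assume $Q\le J_\xi$ and $H_\xi=H_{\xi'}$. For $\psi\in\operatorname{Irr}(J_\xi\mid\xi)$ and $\psi'\in\operatorname{Irr}(N_J(Q)_\xi\mid\xi')$,
$$\psi\succeq_{A_\xi}\psi'\quad\Longrightarrow\quad\psi^J\succeq_A(\psi')^{N_J(Q)}.\tag{2}$$
Indeed, the inertia groups are $JH_{\xi,\psi}$ and $N_J(Q)H_{\xi,\psi}$. Tensor the matched pair with $KJ$ and $KN_J(Q)$ respectively. By (1), the new correspondences are obtained from the old ones by inducing characters. The block conditions follow from transitivity of block induction.

### 2.3 Correcting the blocks

**Lemma 1.** *Let $(\mathcal P,\mathcal P')$ be a matched pair, with $A=A_\theta$. Let $NC_A(N)\le A_1\trianglelefteq A$, where $A/A_1$ embeds in the product of $S_3$ and an abelian group. If $(\mathrm B_J)$ holds whenever $J\le A_1$, then $\theta\succeq_A\theta'$.*

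*Proof.* Rescale both representations so that their factor set $\alpha$ consists of roots of unity, and realize them over $\mathcal O$. For a coset $u\in A/N$, let $Z_u\subseteq kA$ be the span of the sums of the $N$-conjugacy classes in $u$. By Schur's lemma over $K$, the reductions of $\mathcal P(z)$ and $\mathcal P'(\operatorname{br}_Qz)$ are scalars for $z\in Z_u$. Call them $\omega(z)$ and $\omega'(z)$. Then
$$\omega(y)\omega(z)=\alpha(u,v)\,\omega(yz)\qquad(y\in Z_u,\ z\in Z_v),$$
and likewise for $\omega'$.

By $(\mathrm B_N)$, we have $\omega=\omega'$ on $Z(kN)$. Taking $|A:N|$-th powers shows that the two linear forms have the same kernel on each $Z_u$. So the cosets on which they are nonzero form a subgroup $R/N$, and $\omega=\lambda(u)\omega'$ on $Z_u$ for a homomorphism $\lambda:R/N\to k^\times$. Conjugation by an element of $H$ changes both forms by the same factor, determined by $\alpha$. Thus $R\trianglelefteq A$ and $\lambda$ is $A$-invariant.

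If $z=\sum z_u\in Z(kJ)$, then $\omega_\psi(z)$ and $\omega_{\psi'}(\operatorname{br}_Qz)$ are the scalars
$$\sum_u\omega(z_u)\mathcal S(u)\qquad\text{and}\qquad\sum_u\omega'(z_u)\mathcal S(u).$$
So $\omega=\omega'$ implies every $(\mathrm B_J)$. Conversely, if $J/N=\langle u\rangle$, then $Z_u\subseteq Z(kJ)$, and $(\mathrm B_J)$ forces $\omega=\omega'$ on $Z_u$. Hence $\lambda$ is trivial on $R\cap A_1$.

Now $\lambda$ is an invariant linear character of the normal subgroup $\bar R=RA_1/A_1$ of $E=A/A_1$. The derived group $E'$ has order $1$ or $3$, and $E'=[E',E]$. Therefore $\lambda$ is trivial on $\bar R\cap E'$ and extends to $E$. Lift an extension to $\mu:E\to\mathcal O^\times$. The matched pair $(\mathcal P,\mu\mathcal P')$ has $\omega=\omega'$. ∎

## 3. From a Levi subgroup to $G$

Fix a block $b$ of $G$ and put $A=G\rtimes\operatorname{Aut}(G)_b$. Hypothesis H is not used in this section.

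### 3.1 Automorphisms

By [GLS, §2.5], $\operatorname{Aut}(G)=\mathbf G_{\rm ad}^F\rtimes E$, with $E$ generated by field and graph automorphisms. Every automorphism of $G$ extends to a bijective endomorphism of $\mathbf G$ commuting with $F$, uniquely up to powers of $F$.

Suppose $G$ is untwisted of type $A_n$ ($n\ge2$), $D_n$ or $E_6$. Then we may take $F=F_p^m$, and $E=C_m\times\Sigma$ with $\Sigma\le S_3$. **Replace** $(\mathbf G,F)$ by $\mathbf G^m$ with the Frobenius endomorphism
$$(g_1,\dots,g_m)\mapsto(F_pg_m,F_pg_1,\dots,F_pg_{m-1}).$$
The group of fixed points is still $G$. Now $\operatorname{Aut}(G)$ acts on $\mathbf G$ by algebraic automorphisms: $\Sigma$ acts diagonally and $C_m$ permutes the factors cyclically. Put $E_0=C_m$.

In all other cases $E$ is cyclic. We keep $(\mathbf G,F)$ and put $E_0=1$.

Let $A_{\rm d}\le A_{\rm f}$ be the preimages in $A$ of $\mathbf G_{\rm ad}^F$ and $\mathbf G_{\rm ad}^FE_0$. They are normal in $A$, and the following hold.

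* **(A1)** $A/A_{\rm f}$ has cyclic Sylow subgroups, and $A/A_{\rm d}$ embeds in the product of $S_3$ and a cyclic group. The group $A_{\rm d}$ centralizes $Z(G)$.
* **(A2)** $A_{\rm f}$ acts on $\mathbf G$ by algebraic automorphisms commuting with $F$, with $C_A(G)$ acting trivially. An element of $A_{\rm f}$ stabilizing a simple factor lies in $A_{\rm d}$.
* **(A3)** Each $a\in A$ is induced by a bijective endomorphism $\dot a$ commuting with $F$, with $\dot a\circ x={}^ax\circ\dot a$ for $x\in A_{\rm f}$. In this way $A$ acts on the $F$-stable closed subgroups of $\mathbf G$.

### 3.2 The Levi subgroup

Let $b$ belong to $e_s$, and let $\mathbf L^*$ be the smallest Levi subgroup containing $\mathbf C(s)$. Choose a maximally split torus $\mathbf T^*$ of $C^\circ_{\mathbf G^*}(s)$. Let $(\mathbf T,\vartheta)$ be dual to $(\mathbf T^*,s)$, and let $\mathbf L\ge\mathbf T$ be dual to $\mathbf L^*$. Put $L=\mathbf L^F$ and $f=e_s^L$, and define
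$$\hat L=L\,N_A(\mathbf T,\vartheta),\qquad\hat L_{\rm f}=\hat L\cap A_{\rm f}.$$

**Lemma 2.** *$\hat L$ is a group containing $C_A(G)$ and stabilizing $\mathbf L$ and $f$. We have $A=G\hat L$ and $G\cap\hat L=L$. Some parabolic subgroup $\mathbf L\ltimes\mathbf U$ is $\hat L_{\rm f}$-stable.*

*Proof.* View $\vartheta$ as a character of the cocharacter lattice of $\mathbf T$. The roots of $C^\circ_{\mathbf G^*}(s)$ form the set $\Phi_\vartheta$ of coroots killed by $\vartheta$. By the Frattini argument, $\mathbf C(s)$ is generated by $C^\circ_{\mathbf G^*}(s)$ and the normalizer of $\mathbf T^*$ in $C_{\mathbf G^*}(s)^{F^*}$.

So the Weyl group of $\mathbf L$ is the smallest parabolic subgroup containing $N_G(\mathbf T,\vartheta)/\mathbf T^F$ and the reflections of $\Phi_\vartheta$. This shows that $N_G(\mathbf T,\vartheta)\le L$ and that $N_A(\mathbf T,\vartheta)$ stabilizes $\mathbf L$. It then stabilizes $f$, which is determined by $(\mathbf L,\mathbf T,\vartheta)$. It clearly contains $C_A(G)$.

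The pairs $(\mathbf T',\vartheta')$ in the rational series of $s$ for which $F$ stabilizes a positive system of $\Phi_{\vartheta'}$ correspond to the maximally split tori of $C^\circ_{\mathbf G^*}(s)$. They form one $G$-class. This class is $A$-stable because $b$ is. Hence $A=G\hat L$.

By Lang's theorem, an element of $N_{A_{\rm d}}(\mathbf T,\vartheta)$ acts as conjugation by $gt$, with $g\in G$ and $t\in\mathbf T$. Then $g\in N_G(\mathbf T,\vartheta)\le L$. By (A2), the stabilizer in $\hat L_{\rm f}$ of a simple factor of $\mathbf G$ therefore acts through $\mathbf L$. In one factor from each $\hat L_{\rm f}$-orbit, choose a parabolic subgroup whose Levi complement is the corresponding factor of $\mathbf L$. The product of their $\hat L_{\rm f}$-translates is the required parabolic. ∎

### 3.3 The bimodules

The group $G\rtimes\hat L_{\rm f}$ acts on
$$Y=Y_{\mathbf U}^{\mathbf G}=\{g\mathbf U: g^{-1}F(g)\in\mathbf U\,F(\mathbf U)\},$$
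extending the usual two-sided action of $G$ and $L$. The subgroup $C_A(G)\le\hat L_{\rm f}$ acts trivially.

For an $\ell$-subgroup $P\le L$, fixed points and the Brauer functor $\operatorname{Br}_P$ refer to the conjugation action. For a variety $X$ with a finite group action, let $G\Gamma_c(X)$ be Rickard's complex of $\ell$-permutation modules over $\mathcal O$. It satisfies $\operatorname{Br}_PG\Gamma_c(X)\simeq k\otimes G\Gamma_c(X^P)$ [Ri1]. We write $H^*(X)$ for the ungraded module $\bigoplus_iH^i_c(X,K)$.

We use four results, none of which involves outer automorphisms.

* **(D1)** [BR; BDR, Theorem 7.7]. Since $\mathbf C(s)\le\mathbf L^*$, the complex $G\Gamma_c(Y)f$ gives a splendid Rickard equivalence between $\mathcal OGe_s$ and $\mathcal OLf$. Its cohomology lies in one degree $d$, where it is a Morita bimodule. Let $c$ be the block of $L$ corresponding to $b$, and put $C=G\Gamma_c(Y)c$.

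* **(D2)** Local theory of splendid equivalences [Ri2, Theorem 5.2; Ha, Theorem 1.6; Pu, Theorem 19.7]. The blocks $b,c$ have a common defect group $D$ and maximal Brauer pairs $(D,b_D)$, $(D,c_D)$ with the following property. For their subpairs at any $P\le D$, the complex $G\Gamma_c(Y^P)c_P$ gives a Rickard equivalence between $\mathcal OC_G(P)b_P$ and $\mathcal OC_L(P)c_P$. Moreover $N_G(P,b_P)=C_G(P)N_L(P,c_P)$.

* **(D3)** [BDR, Propositions 3.4 and 4.11, Theorem 4.14]. Put $\mathbf G_P=C^\circ_{\mathbf G}(P)$ and $\mathbf L_P=C^\circ_{\mathbf L}(P)$. Then $\mathbf L_P\ltimes C_{\mathbf U}(P)$ is parabolic in $\mathbf G_P$, and naturally
$$Y^P=C_G(P)\times_{\mathbf G_P^F}Y^{\mathbf G_P}_{C_{\mathbf U}(P)}.$$
The lift $f_P$ of $\operatorname{br}_P(f)$ is a sum of idempotents $e_t$ of $\mathbf L_P^F$ with $C^\circ_{\mathbf G_P^*}(t)\le\mathbf L_P^*$.

* **(D4)** [BDR, §6.A and Theorem 6.2]. In a connected reductive group, let $\mathbf V,\mathbf V'$ be the unipotent radicals of two parabolics with the same $F$-stable Levi complement. Put
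$$Y_{\mathbf V,\mathbf V'}=\{(g\mathbf V,h\mathbf V'):g^{-1}h\in\mathbf V\mathbf V',\ h^{-1}F(g)\in\mathbf V'F(\mathbf V)\}.$$
The closed subvariety where $g\mathbf V\in Y_{\mathbf V}$ maps smoothly onto $Y_{\mathbf V}$, with fibres affine spaces of constant dimension. If the dual Levi contains the connected centralizer of $t$, then $e_t$ annihilates the cohomology of the open complement.

**Lemma 3.** *The block $c$ is $\hat L$-stable. For $P$ characteristic in $D$, the $N_G(P)\rtimes N_{\hat L_{\rm f}}(P)$-module*
$$M_P=KN_G(P)\otimes_{KC_G(P)}H^*(Y^P)c^P$$
*extends to $N_G(P)\rtimes N_{\hat L}(P)$. Tensoring with it gives an $N_{\hat L}(P)$-equivariant bijection*
$$R_P:\operatorname{Irr}_0(c^P)\to\operatorname{Irr}_0(b^P).$$

*Proof. Invariance.* Let $a\in N_{\hat L}(P)$. By (A3), $\mathbf U'=\dot a(\mathbf U)$ is also $\hat L_{\rm f}$-stable. Put $\mathbf V=C_{\mathbf U}(P)$ and $\mathbf V'=C_{\mathbf U'}(P)$. Working in $\mathbf G_P$, we have
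$$H^*(Y_{\mathbf V})f_P\cong H^*(Y_{\mathbf V,\mathbf V'})f_P\cong H^*(Y_{\mathbf V',F(\mathbf V)})f_P\cong H^*(Y_{\mathbf V'})f_P.$$
The outer isomorphisms come from (D3) and (D4). The middle one comes from the shift $(g,h)\mapsto(h,F(g))$, which is an isomorphism on cohomology because two successive shifts compose to $F$. All the maps of varieties involved commute with $\mathbf G_P^F\rtimes N_{\hat L_{\rm f}}(P)$.

Inducing to $C_G(P)$ gives $H^*(Y_{\mathbf U}^P)f_P\cong H^*(Y_{\mathbf U'}^P)f_P$ as $C_G(P)\rtimes N_{\hat L_{\rm f}}(P)$-modules. The map $\dot a$ identifies the second module with the $a$-twist of the first. So $H^*(Y^P)f_P$ is $a$-invariant.

For $P=1$, this and the stability of $b$ show that $c$ is $\hat L$-stable. Therefore $c^P$ and $M_P$ are invariant under $N_{\hat L}(P)$.

*Extension.* An invariant $K$-module of a normal subgroup extends whenever the quotient has cyclic Sylow subgroups. Indeed, each simple constituent extends to its inertia group [Is, 11.22 and 11.31], and inducing that extension extends the sum of its conjugates. By (A1), this applies to $M_P$.

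*Bijection.* By (D2), $H^*(Y^P)c_P$ is a Morita bimodule over $K$. By (D2) and Marcus's theorem, so is the induced bimodule for $N_G(P,b_P)$ and $N_L(P,c_P)$. The blocks $b^P,c^P$ are the orbit sums of $b_P,c_P$, and inducing further on both sides gives $M_P$. By the Fong–Reynolds theorem, $M_P$ is a Morita bimodule for $KN_G(P)b^P$ and $KN_L(P)c^P$.

It is the total $K$-cohomology of a complex over $\mathcal O$ that is perfect on each side. So, up to signs, it defines a perfect isometry, and it preserves heights [Br, Théorème 1.5]. Equivariance follows from invariance. ∎

### 3.4 The transfer

**Proposition 4.** *Let $Q$ be a characteristic subgroup of $D$ containing $Z(G)_\ell$. If $\mathrm{AM}(\hat L,c,Q)$ holds, then so does $\mathrm{AM}(A,b,Q)$. The bijection $\chi\mapsto\chi'$ can be chosen so that $\bar\chi\succeq_{A_\chi/Z}\bar\chi'$, where $Z=\ker\chi\cap Z(G)$.*

*Proof. The matched pair.* Let $\theta\mapsto\theta'$ be the given bijection. Send $\chi=R_1\theta$ to $\chi'=R_Q\theta'$. The Frattini argument gives $N_A(Q)=N_G(Q)N_{\hat L}(Q)$, so this bijection is $N_A(Q)$-equivariant.

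Let $(\mathcal P,\mathcal P')$ afford $\theta\succeq_{\hat L}\theta'$. Using the extensions from Lemma 3, form
$$(M_1*\mathcal P,\ M_Q*\mathcal P').$$
The factor sets are unchanged. So are the scalars on $C_A(G)$, since this subgroup of $C_{\hat L}(L)$ acts trivially on $M_1$ and $M_Q$. Thus we have a matched pair for $(\chi,\chi')$.

*The condition $(\mathrm B_J)$ for $G\le J\le(A_{\rm d})_\chi$.* Put $I=J\cap\hat L$, so that $J\rtimes I$ acts on $Y_J=J\times_GY$. Let $\psi,\psi'$ correspond under the new pair. By (1), they arise from corresponding characters $\eta\in\operatorname{Irr}(I\mid\theta)$ and $\eta'\in\operatorname{Irr}(N_I(Q)\mid\theta')$ by tensoring with
$$KJ\otimes_{KG}H^*(Y)\qquad\text{and}\qquad KN_J(Q)\otimes_{KC_G(Q)}H^*(Y^Q).$$
Put $\gamma=\operatorname{bl}(\eta)=\operatorname{bl}(\eta')^I$ and $\beta=\operatorname{bl}(\psi')^J$. We must show that $\beta=\operatorname{bl}(\psi)$.

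Let $\beta_Q,\gamma_Q$ be the lifts of $\operatorname{br}_Q(\beta),\operatorname{br}_Q(\gamma)$. They act as the identity on $\psi',\eta'$. Since $\beta_Q\in\mathcal OC_J(Q)$ is central in $\mathcal ON_J(Q)$, it follows that
$$\beta_Q\bigl(KC_J(Q)\otimes_{KC_G(Q)}H^*(Y^Q)\bigr)\gamma_Q\ne0.$$
The variety $C_J(Q)\times_{C_G(Q)}Y^Q$ is open and closed in $Y_J^Q$. Hence $\beta_QH^*(Y_J^Q)\gamma_Q\ne0$.

Put $C_J=G\Gamma_c(Y_J)c=\mathcal OJ\otimes_{\mathcal OG}C$. We have shown that $\operatorname{Br}_Q(\beta C_J\gamma)$ is not acyclic. As $Q\le L$, the complex $\beta C_J\gamma$ is not contractible as a complex of $(G,L)$-bimodules.

As such a complex, $C_J$ is a direct sum of twists of $C$ by automorphisms of $G$. Each twist has nonzero $H^d$, and its endomorphism ring in the homotopy category is the local ring $Z(\mathcal OLc)$. By Krull–Schmidt, $\beta H^d(C_J)\gamma\ne0$. But $H^d(C_J)$ is a Morita bimodule over $\mathcal O$ by Marcus's theorem, and it sends $\eta$ to $\psi$. Therefore $\beta=\operatorname{bl}(\psi)$.

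*Conclusion.* The scalars on $Z(G)$ agree, so both projective representations are trivial on $Z$. Since $G$ is perfect, $C_{A_\chi/Z}(G/Z)=C_A(G)/Z$. Since $QZ=Q\times Z_{\ell'}$, the normalizer of $QZ/Z$ is $N_A(Q)_\chi/Z$. We thus obtain a matched pair modulo $Z$.

As $A_{\rm d}$ centralizes $Z$, this pair satisfies $(\mathrm B_{J/Z})$ for $J\le(A_{\rm d})_\chi$, by §2.2. Lemma 1 and (A1) give $\bar\chi\succeq_{A_\chi/Z}\bar\chi'$. Inflation gives $\chi\succeq_A\chi'$. ∎

## 4. The condition for the Levi subgroup

### 4.1 Two lemmas from Clifford theory

In this subsection $N\le J$ are normal subgroups of an arbitrary finite group $A$. Let $c$ be a block of $J$ with defect group $D$, and put $D_0=D\cap N$. Then $c$ covers a block $c_0$ of $N$ with defect group $D_0$ [Na, 9.26]. Height zero characters lie over height zero characters of normal subgroups [NS, Proposition 2.5]. In both proofs we may assume $A=A_c$.

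The first lemma is a blockwise form of [NS, Proposition 4.7].

**Lemma 5.** *If $Q$ is characteristic in $D_0$, then $\mathrm{AM}(A,c_0,Q)$ implies $\mathrm{AM}(A,c,Q)$.*

*Proof.* Put $H=N_A(Q)$ and $J'=N_J(Q)$, and let $\theta\mapsto\theta'$ be the given bijection. By (T2), the Clifford correspondence and (2), there are $H_\theta$-equivariant bijections
$$\operatorname{Irr}(J\mid\theta)\to\operatorname{Irr}(J'\mid\theta')$$
under which corresponding characters are related by $\succeq_A$. By the degree formula in (T2), they preserve the defects of characters.

Apply the Harris–Knörr theorem [Na, 9.28] to $J$ and to $J'$, both of which contain $N_J(D_0)$. It shows that $c^Q$ is the only block of $J'$ that covers $c_0^Q$ and induces $c$. So the bijections restrict to $\operatorname{Irr}_0(c\mid\theta)\to\operatorname{Irr}_0(c^Q\mid\theta')$.

Let $\theta$ run through representatives of the $H_{c_0}$-orbits on $\operatorname{Irr}_0(c_0)$. The $H_\theta$-orbits on these sets then parametrize the $H$-orbits on $\operatorname{Irr}_0(c)$ and on $\operatorname{Irr}_0(c^Q)$. This gives the required matching of orbits. ∎

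**Lemma 6.** *If $J/N$ is abelian and $D_0\trianglelefteq A$, then $\mathrm{AM}(A,c,D)$ holds.*

*Proof.* Put $H=N_A(D)$ and $J'=N_J(D)$. Then $A=JH$, so $ND\trianglelefteq A$. If $D_0\le Z(J)$, apply (T3) to $ND$ and then Lemma 5 to $ND\le J$. We reduce the general case to this one.

Each character in $\operatorname{Irr}_0(c)$ is $\psi^J$, for a linear $\nu\in\operatorname{Irr}(D_0)$ and some $\psi\in\operatorname{Irr}(J_\nu\mid\nu)$. For any such pair $(\nu,\psi)$, use bars for quotients by $\ker\nu$. Let $D^*$ be the preimage of a defect group of $\operatorname{bl}(\bar\psi)$. Then $D^*$ lies in a defect group of $\operatorname{bl}(\psi^J)$, and
$$\bigl(|J|/\psi^J(1)\bigr)_\ell\le|D^*|,$$
with equality exactly when $\bar\psi$ has height zero. Hence $\psi^J$ has height zero if and only if $\bar\psi$ has height zero and $D^*$ is a defect group of $\operatorname{bl}(\psi^J)$.

By conjugacy of defect groups, the $H$-orbits on $\operatorname{Irr}_0(c)$ therefore correspond to the $H$-orbits of pairs $(\nu,\psi)$ with
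$$D\le J_\nu,\qquad\bar\psi\in\operatorname{Irr}_0(\bar J_\nu\mid\bar D),\qquad\operatorname{bl}(\psi)^J=c.$$
In the same way, the $H$-orbits on $\operatorname{Irr}_0(c^D)$ correspond to the $H$-orbits of pairs $(\nu,\psi')$, with $\psi'$ over $\nu$, such that
$$D\le J_\nu,\qquad\bar\psi'\in\operatorname{Irr}_0(\bar J'_\nu\mid\bar D),\qquad\operatorname{bl}(\psi')^{J'}=c^D.$$

Fix a $D$-stable $\nu$. The group $\bar D\cap\bar N_\nu=\bar D_0$ is central in $\bar A_\nu$. Apply the case already proved to representatives of the $H_\nu$-orbits of blocks of $\bar J_\nu$ with defect group $\bar D$. This gives an $H_\nu$-equivariant bijection
$$\operatorname{Irr}_0(\bar J_\nu\mid\bar D)\to\operatorname{Irr}_0(\bar J'_\nu\mid\bar D)$$
with $\bar\psi\succeq_{\bar A_\nu}\bar\psi'$. It preserves lying over $\nu$, since central scalars agree. By inflation, $\psi\succeq_{A_\nu}\psi'$.

The two block conditions correspond, because $c^D$ is the only block of $J'$ inducing $c$. Finally, (2) gives $\psi^J\succeq_A(\psi')^{J'}$. ∎

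### 4.2 Proof of the theorem

Return to the notation of §3 and put $Q=Q(D)$. The group $[\mathbf L,\mathbf L]$ is simply connected, so
$$L_0:=[\mathbf L,\mathbf L]^F=H_1\times\dots\times H_r,\qquad H_i\cong\mathbf H_i^{F^{n_i}}.$$
Here the $\mathbf H_i$ represent the $F$-orbits of simple factors, and the $n_i$ are the orbit lengths. The group $\hat L$ permutes the $H_i$, and $L/L_0$ is abelian.

Let $c_0=\bigotimes c_i$ be a block of $L_0$ covered by $c$, with defect group $D_0=D\cap L_0=\prod D_i$. Put $Q_i=Q(D_i)$ and $Q_0=\prod Q_i$. Then $Q_0$ is characteristic in $D_0$. In case (a), projection to the factors shows that it is the unique maximal abelian normal subgroup.

**Step 1: $\mathrm{AM}(X_i,c_i,Q_i)$ holds for $X_i=H_i\rtimes\operatorname{Aut}(H_i)_{D_i,c_i}$.**

The block $c_i$ belongs to $e_{\pi_i(s)}$, where $\pi_i:\mathbf L^*\to\mathbf H_i^*$ is the natural surjection. We have $\pi_i(\mathbf C(s))\le\mathbf C(\pi_i(s))$, and preimages of proper Levi subgroups are proper Levi subgroups. By minimality of $\mathbf L^*$, the block $c_i$ is strictly quasi-isolated.

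If $D_i\trianglelefteq H_i$, use the identity bijection. Otherwise, if $H_i$ is quasi-simple, use Hypothesis H. By [MT, Theorem 24.17], the other possible factors are
$$\mathrm{SL}_2(2),\quad\mathrm{SL}_2(3),\quad\mathrm{SU}_3(2),\quad\mathrm{Sp}_4(2)\cong S_6.$$
Since $\ell\ne p$, the first three have a normal Sylow $\ell$-subgroup, so $D_i\trianglelefteq H_i$.

For $S_6$, only the principal blocks for $\ell=3,5$ remain, and $Q_i=D_i$.

* For $\ell=5$, the normalizer is $5{:}4$. An outer automorphism fixes all five characters on each side.
* For $\ell=3$, the normalizer is $3^2{:}D_8$, inside $3^2{:}SD_{16}\le\operatorname{Aut}(S_6)$. An outer automorphism fixes exactly three of the nine characters on each side, of degrees $1,1,16$ and $1,1,2$.

So an equivariant bijection exists. In $\operatorname{Aut}(S_6)$, the subgroup $S_6$ has index two and trivial centralizer. Extensions of corresponding characters therefore form matched pairs. Lemma 1 with $A_1=S_6$, followed by (T1), completes this step.

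**Step 2: $\mathrm{AM}(\hat L,c,Q_0)$ holds.**

Identify isomorphic triples $(H_i,c_i,D_i)$ and use the same bijection for them. Let $X$ be the direct product, over the isomorphism types, of the groups $X_i\wr S_{m_i}$, where $m_i$ is the multiplicity of the type. The product bijection $\operatorname{Irr}_0(c_0)\to\operatorname{Irr}_0(c_0^{Q_0})$ is $N_X(Q_0)$-equivariant.

After conjugating a character, we may assume that any two of its components of the same type are equal or not $X_i$-conjugate. Its stabilizer in $X$ is then a direct product of wreath products. So (T1) gives $\mathrm{AM}(X,c_0,Q_0)$.

By the Frattini argument, every automorphism of $L_0$ induced by $\hat L_{c_0}$ is induced by $X$. Hence (T1) gives $\mathrm{AM}(\hat L,c_0,Q_0)$. Now apply Lemma 5.

**Step 3: $\mathrm{AM}(\hat L,c,Q)$ holds.**

Put $A'=N_{\hat L}(Q_0)$. By Step 2 and transitivity, it suffices to prove that $N_{\hat L}(Q)\le A'$ and that $\mathrm{AM}(A',c^{Q_0},Q)$ holds.

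In case (b), $Q_0=D\cap L_0$, which gives the inclusion. Apply Lemma 6 to $N_{L_0}(D_0)\le N_L(D_0)$.

In case (a), we claim that $C_D(Q_0)=Q$. The subgroup $Q_0$ is abelian and normal in $D$, so $Q_0\le Q\le C_D(Q_0)$. Conversely, let $x\in C_D(Q_0)$. Since $D/D_0$ is abelian,
$$[x,D]\le C_{D_0}(Q_0)=Q_0.$$
Thus $\langle Q_0,x\rangle$ is abelian and normal in $D$, and $x\in Q$. This proves the claim.

It follows that $Q\cap L_0=Q_0$, which gives the inclusion. It also follows that $c^{Q_0}$ covers a block $c'$ of $C_L(Q_0)$ with defect group $Q$. Lemma 6 for $C_{L_0}(Q_0)\le C_L(Q_0)$ gives $\mathrm{AM}(A',c',Q)$. Lemma 5 for $C_L(Q_0)\le N_L(Q_0)$ then gives $\mathrm{AM}(A',c^{Q_0},Q)$.

**Step 4: conclusion.**

In both cases $C_D(Q)\le Q$, so $Q$ contains $Z(G)_\ell$. If $Q$ were normal in the quasi-simple group $G$, it would be central, and then $D=Q$ would be central. So $N_G(Q)$ is proper when $D$ is non-central.

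Apply Proposition 4 and restrict from $A$ to $G\rtimes\operatorname{Aut}(G)_{D,b}$. This gives a strong iAM-bijection for $b$ with respect to $N_G(Q)$. ∎
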